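# Directed polymers in a random medium: the unrestricted Gaussian variational problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The disorder-dependent Gaussian variational free energy of a $d$ dimensional directed polymer is studied rigorously, with a separate shift for every link and an arbitrary covariance. For $d=1$ the optimal chain is pinned at all temperatures, with a gain of order $\beta^4$ per link. For every $d\ge2$ there is a transition from a phase with width exponent $\nu=1/2$ to a pinned phase, and dimension four plays no role. For $d\ge3$ this transition is of infinite order, unlike that of the random energy model. At low temperature the variational bound is exact up to $O(T^{9/8})$ per link, in every dimension. It follows that the true free energy has an expansion $e_0+hT+o(T)$, where $h$ is given by the harmonic approximation.

## I. Introduction

Few models with quenched disorder can be solved in finite dimension, and much of what is believed about them comes from Gaussian trial measures. In the replica form of this method [1], the disorder is averaged first. For directed polymers, its predictions have been confirmed in the limit of infinite dimension [2]. In finite dimension it comes with no estimate of its error.

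A second form of the method optimizes the trial measure sample by sample [3], and so gives a true bound. Garel and Orland [4] applied it to directed polymers, with a translation invariant kernel and one shift common to all links. They found width exponents $1/(4-d)$ and $3/(d+4)$ for $d<2$, no transition for $2<d<4$, and for $d>4$ a transition resembling that of the random energy model. They noted that a link-dependent shift would be better, and left that problem aside. We know of no later treatment of it.

The true model is now much better understood, at least on the lattice. It has a high temperature phase exactly when $d\ge3$ [5,6], and the transition is then of infinite order [7,8]. The proofs for $d\ge3$ use the martingale property of the partition function, which has no variational counterpart. For a chain in continuous space with $d=1$, the free energy is known to converge to the ground state energy as $T\to0$ [9]. Corrections linear in $T$ have been studied in deterministic periodic media [10], but we know of no such expansion in an unbounded random medium.

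Here we optimize over all Gaussian measures. The chain has links $r_1,\dots,r_L\in\mathbb R^d$, with $r_0=0$, and
$$
\beta\mathcal H=\frac1{2a^2}\sum_{s=1}^L|r_s-r_{s-1}|^2-\beta\sum_{s=1}^LV_s(r_s),\qquad \beta=\frac1T. \tag{1}
$$
The medium $V$ is centered Gaussian, with law $\mathbb P$ and covariance
$$
\mathbb E\,V_s(r)V_{s'}(r')=\delta_{ss'}\,\Delta(r-r'), \tag{2}
$$
where $\Delta$ is a Schwartz function with $\int\Delta>0$. This is the model of [4] with discrete links, a short distance cutoff, and an open chain fixed at one end. The sign of $V$ is immaterial.

Section II constructs the variational free energy and bounds the energy that a Gaussian state can gain. Section III treats $d=1$ (Theorem 1). Section IV establishes the transition for $d\ge2$ and its infinite order for $d\ge3$ (Theorem 2). Section V bounds the error of the method at low temperature and derives the expansion of the true free energy (Theorem 3). The conclusion lists what remains open.

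## II. The variational free energy

Let $P$ be the law of the free chain, $Z_L=\langle e^{\beta\sum_sV_s(r_s)}\rangle_P$, and $\mu$ the Gibbs measure. For a trial law $Q$, let $D(Q)=D(Q|P)$ be its relative entropy and put
$$
\mathcal W(Q)=\sum_s\langle V_s(r_s)\rangle_Q,\qquad \Gamma(Q)=\beta\mathcal W(Q)-D(Q). \tag{3}
$$
Since $\log Z_L-\Gamma(Q)=D(Q|\mu)$,
$$
\Gamma_L:=\sup_{Q\ \rm Gaussian}\Gamma(Q)\le\log Z_L. \tag{4}
$$
Thus $-T\Gamma_L$ is the best Gaussian upper bound on the free energy, measured from that of the free chain.

We write $R_s$ and $G_s$ for the mean and the $d\times d$ covariance of $r_s$ under $Q$. Scalars stand for multiples of the identity, $\|\cdot\|$ is the Hilbert–Schmidt norm, and $[y]$ is a nearest point of $\mathbb Z^d$ to $y$. The symbol $\mathbb E$ averages over all random variables. Constants $c,C>0$ never depend on $L\ge2$ or on $Q$. In Lemmas 1 and 2 and in Section III they depend only on $d$ and $\Delta$. Until Section V, $a$ is fixed and taken as the unit of length.

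### A. The thermodynamic limit

We use two standard facts. The first is the entropy inequality
$$
\langle X\rangle_Q\le D(Q|Q')+\log\langle e^X\rangle_{Q'}. \tag{5}
$$
The second concerns an observation $Y$ of a chain $r$ of law $Q$. If $Q_Y$ is the conditional law and $I$ the mutual information, then
$$
\Gamma(Q)=E_Y\,\Gamma(Q_Y)+I(r;Y). \tag{6}
$$

The choice $Q=P$ and the annealed bound give $0\le\mathbb E\Gamma_L\le\beta^2\Delta(0)L/2$. For $\beta'>\beta>0$ and Gaussian $Q$, definition (3) gives
$$
(\beta'-\beta)D(Q)\le\beta\,\Gamma_L(\beta')-\beta'\,\Gamma(Q), \tag{7}
$$
with $\Gamma(Q)$ taken at $\beta$. Sublevel sets of $D$ are compact, so the supremum (4) is attained, and we choose the optimal state measurably. Applying (5) to $|r_s|^2/4s$ gives
$$
\langle|r_s|^2\rangle_Q\le4s\,(D(Q)+d). \tag{8}
$$

To join pieces of chain, define
$$
B(s,y;t,z)=\sup\big\{\Gamma(Q)-\tfrac12\operatorname{tr}G_t\big\}. \tag{9}
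$$
Here $Q$ ranges over Gaussian laws of the links $s+1,\dots,t$ with $R_t=z$, and $D$ refers to the free chain started from $y$. If the next piece is independent of this one, the elastic energy of the junction exceeds that of a start from $z$ by exactly $\frac12\operatorname{tr}G_t$. Hence
$$
B(s,y;t',z')\ge B(s,y;t,z)+B(t,z;t',z'). \tag{10}
$$

Let $\Gamma'_L=\sup_zB(0,0;L,z)$. By (10), independence and stationarity, $\mathbb E\Gamma'_L$ is superadditive. So $\mathbb E\Gamma'_L/L$ converges to its supremum, which we call $g(\beta)$.

Apply (6) to the optimal state, with $Y=r_L+\xi$ and $\xi$ an independent standard Gaussian. The conditional laws are Gaussian with endpoint covariance at most $1$, and $I=\frac12\log\det(1+G_L)$. By (7) and (8), $\mathbb E\operatorname{tr}G_L\le CL^2$. Therefore
$$
\mathbb E\Gamma'_L\le\mathbb E\Gamma_L\le\mathbb E\Gamma'_L+C\log L\le Lg+C\log L. \tag{11}
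$$
As $\Gamma_L$ is a supremum of Gaussian variables of variance at most $\beta^2\Delta(0)L$, Gaussian concentration gives $\Gamma_L/L\to g$ almost surely.

The function $g$ is convex, and $0\le g\le\beta^2\Delta(0)/2$. It therefore vanishes up to and including a threshold $\beta_G$, and is positive beyond it.

### B. The shape of a trial state

Put $w_s=1+\lambda_{\min}(G_s)$, with $G_0=0$.

**Lemma 1.** *For every Gaussian $Q$,*
$$
\sum_{s=1}^L\Big(|R_s-R_{s-1}|^2+\|G_s^{1/2}-G_{s-1}^{1/2}\|^2+\frac1{w_s}+\Big|\log\frac{w_s}{w_{s-1}}\Big|\Big)\le C\,(D(Q)+\log L). \tag{12}
$$

*Proof.* With independent standard Gaussians $\zeta,\zeta'$, write
$$
r_{s-1}=R_{s-1}+G_{s-1}^{1/2}\zeta,\qquad r_s=R_s+F\zeta+S^{1/2}\zeta',\qquad F=G_{s-1}^{1/2}+E,
$$
where $E=0$ if $s=1$. Then $G_s=FF^T+S$. The chain rule and the convexity of relative entropy give $D(Q)\ge\sum_sc_s$, where
$$
c_s=\tfrac12\big(|R_s-R_{s-1}|^2+\|E\|^2+\operatorname{tr}S-d-\log\det S\big). \tag{13}
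$$
This bounds the first term of (12). It also shows that $\operatorname{tr}S\le C(1+c_s)$ and $G_s\ge S\ge e^{-1-2c_s}$.

Let $\sigma=(w_{s-1}-1)^{1/2}$. Then $w_s\ge1+(\sigma-\|E\|)_+^2+\lambda_{\min}(S)$. If $c_s$ is below a small constant, then $S\ge\frac12$. Using $2\sigma\|E\|\le\frac14+8c_sw_{s-1}$, we get
$$
\frac{w_s}{w_{s-1}}\ge1+\frac1{4w_{s-1}}-8c_s.
$$
For larger $c_s$ we use $\sqrt{w_{s-1}}\le\sqrt{w_s}+\|E\|$, which gives $\log(w_{s-1}/w_s)\le2\|E\|\le Cc_s$. In both cases
$$
\log\frac{w_s}{w_{s-1}}\ge\frac1{8w_{s-1}}-Cc_s. \tag{14}
$$
By (8), $\log w_L\le C(D+\log L)$. Summing (14) therefore bounds the third term of (12). Inequality (14) also bounds the downward variation of $\log w$, and hence the fourth term.

For the second term we use the Araki–Yamagami inequality [11]: $\||M|-|M'|\|\le\sqrt2\,\|M-M'\|$, where $|M|=(M^TM)^{1/2}$. It gives $\|(FF^T)^{1/2}-G_{s-1}^{1/2}\|^2\le4c_s$. The remaining difference $X=G_s^{1/2}-(FF^T)^{1/2}$ satisfies $0\le X\le G_s^{1/2}$, so
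$$
\operatorname{tr}S=\operatorname{tr}X\big(G_s^{1/2}+(FF^T)^{1/2}\big)\ge\max\big(\|X\|^2,\ (w_s-1)^{1/2}\|X\|\big).
$$
Thus $\|X\|^2\le C/w_s$ if $c_s\le1$, and $\|X\|^2\le Cc_s$ otherwise. ∎

### C. On the number of trial states and their energy

In [4], typical energies are estimated by neglecting the dependence of $R$ and $G$ on the disorder. We control this dependence with an information inequality, in the manner of [12].

Say that a random variable $Y$ *costs* at most $\mathcal C$ if the law of $(V,Y)$ has relative entropy at most $\mathcal C$ with respect to $\mathbb P\otimes\rho$, for some probability $\rho$. A sample of a disorder-dependent $Q$ costs at most $\mathbb ED(Q)$. A discrete variable costs at most its entropy, or its mean length in a prefix code. Conditional costs add, by the chain rule.

Suppose that for each fixed $y$, the variable $X(V,y)$ is centered Gaussian with variance at most $v(y)$. Applying (5) to $\lambda X-\lambda^2v/2$ and optimizing over $\lambda$ gives
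$$
|\mathbb EX(V,Y)|\le\sqrt{2\,\mathcal C\;\mathbb Ev(Y)}. \tag{15}
$$

For a disorder-dependent Gaussian $Q$, put $\mathcal D=\mathbb ED(Q)+\log L$. Let $N_\Lambda$ be the expected number of links with $G_s\le\Lambda$.

**Lemma 2.** *One has*
$$
\mathbb E\mathcal W\le C\,\mathcal D^{3/4}L^{1/4}\quad(d=1),\qquad \mathbb E\mathcal W\le C\,\mathcal D\quad(d\ge2). \tag{16}
$$
*Moreover, for $\ell_0\ge1$ and $\Lambda\ge2$,*
$$
\mathbb E\mathcal W\le C\sqrt{\mathcal DU}+C\ell_0\mathcal D\,\Lambda^{-1/4}\sqrt{\log\Lambda}+C\sqrt{\ell_0\mathcal DN_\Lambda}, \tag{17}
$$
*where $U=L\ell_0^{-d/2}$. For $d\ge3$ one may also take $U=\mathcal D\ell_0^{-1/2}$.*

*Proof.* We first cut the chain into blocks. Start from the smallest interval $\{1,\dots,2^j\}$ containing all links. Bisect, repeatedly, every interval of length $\ell\ge2$ that contains a link with $w_s<7\ell$. The final intervals are the blocks. Their total length is at most $2L$, and $G_s\ge6\ell$ on a block of length $\ell\ge2$.

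A bisected interval is of one of three kinds.

(i) It extends beyond $L$. There is at most one such interval of each length.

(ii) All its links have $w_s\le14\ell$. Summing over dyadic $\ell$, there are at most $\sum_s\sum_{\ell\ge w_s/14}\ell^{-1}\le28\sum_sw_s^{-1}$ of these.

(iii) Inside it, $w$ crosses the range $[7\ell,14\ell]$. Intervals of equal length are disjoint, and the ranges for different lengths do not overlap. So their number is at most the total variation of $\log_2w$.

By Lemma 1, the expected number of blocks is at most $C\mathcal D$. One bit per node describes the bisection tree, so the partition costs at most $C\mathcal D$.

Next we smooth the potential. Sample $r$ from $Q$. On a block of length $\ell\ge2$ with first link $b$, set
$$
\zeta=G_b^{-1/2}(r_b-R_b),\qquad z_s=R_s+(G_s-3\ell)^{1/2}\zeta,\qquad y_s=z_s+\xi_s.
$$
Here $\xi$ is an independent Gaussian walk with unit steps, and $\xi_b$ has covariance $\ell$. Given $V$, the vector $y_s$ is Gaussian with mean $R_s$ and covariance $G_s-\tau_s$, where $\tau_s=2\ell-(s-b)\ge\ell$.

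Hence $\langle V_s(r_s)\rangle_Q$ is the mean, given $V$, of $(V_s*\phi_{\tau_s})(y_s)$, where $\phi_\tau$ is the Gaussian kernel of variance $\tau$. At a fixed point, this smoothed potential has variance at most $C\ell^{-d/2}$. On a block of one link we take $y_s=r_s$ and do not smooth.

Compare the law of $y$ on a block, given $V$ and $r$, with that of $r_b+\xi$. The relative entropy is
$$
\frac{|z_b-r_b|^2}{2\ell}+\frac12\sum_{s>b}|z_s-z_{s-1}|^2 .
$$
The first term has mean at most $3d/2$. The function $\sqrt{x^2-3\ell}$ is $\sqrt2$-Lipschitz for $x\ge\sqrt{6\ell}$, and Lipschitz constants are preserved for functions of symmetric matrices in the Hilbert–Schmidt norm. So Lemma 1 controls the second term. Altogether, $r$, the partition and $y$ cost at most $C\mathcal D$.

By (15), the blocks with length in any prescribed range contribute to $\mathbb E\mathcal W$ at most
$$
C\Big(\mathcal D\;\mathbb E\sum_{\rm those\ blocks}\ell^{1-d/2}\Big)^{1/2}.
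$$
The sum over all blocks has mean at most $C\mathcal D$ for $d\ge2$. For $d=1$ its mean is at most $C\sqrt{\mathcal DL}$, by Cauchy–Schwarz. This proves (16). The blocks with $\ell>\ell_0$ give the first term of (17).

The other blocks contain at most $C\ell_0\mathcal D$ links on average. Recording which of them have $G_s\le\Lambda$ costs at most $C\ell_0\mathcal D$. For those that do, (15) applied directly to $V_s(r_s)$ gives the last term of (17).

At each remaining link, $G_s$ has a unit eigenvector $n$ with eigenvalue larger than $\Lambda$. Choose a point $v$ of a dyadic grid within $\frac14e^{-1-c_s}$ of $\frac12\sqrt\Lambda\,n$. It can be coded in length $C(c_s+\log\Lambda)$, and it satisfies $|v|\ge\sqrt\Lambda/4$ and $|G_s^{-1/2}v|\le3/4$.

We can then write $r_s=y'_s+\theta v$, where, given $V$, the scalar $\theta$ is standard normal and independent of $y'_s$. Sampling $\theta$ given $r_s$ costs $-\frac12\log(1-|G_s^{-1/2}v|^2)\le1$. Averaging $V_s(y'_s+\theta v)$ over $\theta$ smooths the potential along $v$ and reduces its variance to $C/|v|$. The total cost is at most $C\ell_0\mathcal D\log\Lambda$, and the total variance has mean at most $C\ell_0\mathcal D\Lambda^{-1/2}$. Now (15) gives the middle term of (17). ∎

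### D. Pinning

Suppose that $g=g(\beta)>0$, that $L$ is large, and that $\mathbb E\Gamma(Q)\ge gL/2$. By (11), this holds for the optimal states of both $\Gamma_L$ and $\Gamma'_L$. Then $\beta\,\mathbb E\mathcal W\ge\max(\mathcal D,gL/2)$.

Equation (16) now gives $\mathcal D\ge cL$, and (7) with $\beta'=2\beta$ gives $\mathcal D\le CL$. Choose $\ell_0$, and then $\Lambda$, so that the first two terms of (17) add up to at most $\mathcal D/2\beta$. It follows that $N_\Lambda\ge c\mathcal D$. Thus, on average, a positive fraction of the links has bounded width. We call such a state *pinned*.

For $d\ge3$, the second choice of $U$ makes the argument uniform:
$$
c\,gL\le\mathcal D\le CL,\qquad N_\Lambda\ge c\,\mathcal D, \tag{18}
$$
where $c$, $C$ and $\Lambda$ depend on $\beta$ only through an upper bound.

## III. Results for $d<2$

For $d=1$, the two solutions of [4] change the free energy by amounts of order $L^{1/3}$ and $L^{1/5}$. The unrestricted optimum gains an extensive amount.

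**Theorem 1.** *For $d=1$, one has $c\beta^4\le g(\beta)\le C\beta^4$ for $\beta\le1$. Hence $\beta_G=0$, and the optimal state is pinned for every $\beta>0$.*

For the upper bound, (16) gives
$$
\mathbb E\Gamma_L\le C\beta\mathcal D^{3/4}L^{1/4}-\mathcal D+\log L\le C\beta^4L+\log L.
$$

For the lower bound we use a construction valid in any dimension. Let $\ell\ge2$ be even. Take the centered chain $r_s=(1-1/\ell)r_{s-1}+\xi_s$, with independent standard Gaussians $\xi_s$. It has $G_s\le\ell$ and $D\le dL/2\ell$.

On each stretch of $\ell$ links, shift this chain along the first axis by $\pm\psi_s$, where $\psi_s=\min(s,\ell-s)/\sqrt\ell$ and $s$ is counted from the start of the stretch. Either sign adds $1/2$ to $D$. The two resulting contributions $X_\pm$ to $\mathcal W$ are centered and jointly Gaussian, and
$$
\operatorname{Var}(X_+-X_-)=4\sum_s\int\frac{d^dk}{(2\pi)^d}\,\hat\Delta(k)\,e^{-k\cdot G_sk}\sin^2(k_1\psi_s)\ge c\,\ell^{1-d/2}.
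$$
The inequality follows by keeping only $|k|\le c\ell^{-1/2}$, since $\hat\Delta\ge0$ and $\hat\Delta(0)>0$. Choosing the better sign gains $\frac12\mathbb E|X_+-X_-|$ per stretch, so
$$
g(\beta)\ge\ell^{-1}\big(c\beta\,\ell^{(2-d)/4}-C\big). \tag{19}
$$
For $d=1$, taking $\ell$ to be a large multiple of $\beta^{-4}$ proves the theorem. ∎

Equation (19) has a simple Flory interpretation. With one shift, the Imry–Ma gain $L^{1/2}G^{-d/4}$ is collected once, and its power of $G$ matches that of the confinement cost $L/G$ at $d=4$. A link-dependent shift collects a new gain every $G$ links, and the powers then match at $d=2$.

## IV. Results for $d\ge2$

As in [4], the exponent $\nu$ is defined through the squared width, here $G=L^{-1}\sum_s\operatorname{tr}G_s$, by $\mathbb EG=L^{2\nu+o(1)}$.

**Theorem 2.** *Let $d\ge2$. Then $0<\beta_G<\infty$, and the following hold.*

*(i) For $\beta<\beta_G$, the optimal state has $cL/\log L\le\mathbb EG\le CL\log L$ for large $L$. Thus $\nu=1/2$.*

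*(ii) For $\beta>\beta_G$, the optimal state is pinned.*

*(iii) If $d\ge3$, then $g(\beta_G+u)=O(u^k)$ as $u\downarrow0$, for every $k$.*

Part (ii) was proved in Section II D.

### A. The Brownian phase

Equation (19) with $\ell=2$ shows that $\beta_G<\infty$. By (16), $\mathbb E\Gamma_L\le(C\beta-1)\mathcal D+\log L$, so $\beta_G>0$.

For $\beta<\beta_G$, use (7) with $\beta'=\beta_G$, together with (11). This gives $\mathbb ED\le C\log L$ for the optimal state. The upper bound in (i) then follows from (8). The lower bound follows from Lemma 1 and the Cauchy–Schwarz inequality
$$
L^2\le\Big(\mathbb E\sum_sw_s\Big)\Big(\mathbb E\sum_sw_s^{-1}\Big).
$$

### B. Rare favourable slabs for $d\ge3$

In the rest of this section $d\ge3$, and $B$ is evaluated at $\beta_G$. Put $B_\ell=B(0,0;\ell,0)$ and
$$
p_*=\sup\{p\ge0:\ \mathbb Ee^{pB_\ell}\le1\ \text{for all }\ell\}. \tag{20}
$$
This is the analogue of the critical moment exponent of the true model [7,8]. Each $B_\ell$ has Gaussian tails and is unbounded above. So $p_*<\infty$, and $\mathbb Ee^{p_*B_\ell}\le1$ by continuity.

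**Lemma 3.** *(a) For $p>p_*$ and all large $x$, there is $\ell\le C_px$ such that $\mathbb P(B_\ell\ge x)\ge e^{-px}$. (b) One has $p_*\ge2/d$.*

*Proof.* (a) Choose $\ell_1$ with $\kappa(p):=\log\mathbb Ee^{pB_{\ell_1}}>0$. By convexity, $b=\kappa'(p)>0$. By (10), $B_{n\ell_1}$ dominates a sum of $n$ independent copies of $B_{\ell_1}$. Cramér's theorem gives
$$
\mathbb P(B_{n\ell_1}\ge nb)\ge e^{-n(pb-\kappa(p))-o(n)}.
$$
Take $n=\lceil x/b\rceil$.

(b) We use a rare stretch strategy, as for disordered pinning models [13]. Suppose $p_*<p<2/d$, and take $x$ and $\ell$ as in (a). Call each potential $V_s$ a layer. Say that the slab of layers $t+1,\dots,t+\ell$ is *good at $z$* if $B(t,z;t+\ell,z)\ge x$.

Cut the medium into consecutive slabs, and let $n$ be the number of layers before the first slab that is good at $0$. Then $\mathbb En\le\ell e^{px}$, so $n$ has entropy at most $Cx$.

Cross these $n$ layers with the free chain reweighted by $e^{-|r_n|^2/2}$. This centered Gaussian state has
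$$
D+\tfrac12\operatorname{tr}G_n=\tfrac d2\log(n+1),\qquad G_s=\frac{s(n+1-s)}{n+1}.
$$
For fixed $n$, its $\mathcal W$ has variance at most $C\sum_sG_s^{-d/2}\le C$, because $d\ge3$. By (15), the crossing and the good slab together give a mean gain of at least
$$
x-\tfrac d2\log(1+\ell e^{px})-C\sqrt x,
$$
which is positive for large $x$. Repeating the construction gives independent, identically distributed cycles of finite mean length. By (10) and the law of large numbers, $g(\beta_G)>0$, a contradiction. ∎

The shear $r_s\to r_s+sz/n$ shows that $B(0,0;n,z)$ has the law of $B_n-|z|^2/2n$. Let $\Psi$ be the supremum of $B(0,0;n,z)$ over $n\le L'$ and $z\in\mathbb Z^d$. Since $p_*>0$, summing over $n$ and $z$ gives $\mathbb Ee^{p_*\Psi}\le CL'^{\,1+d/2}$. By (5), any law $\mathbb P'$ of the medium satisfies
$$
p_*\,\mathbb E'\Psi\le D(\mathbb P'|\mathbb P)+C\log L'. \tag{21}
$$

### C. The order of the transition for $d\ge3$

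We show that a slow vanishing of $g$ would violate (21). A pinned state offers many places where a good slab can be inserted, and the choice among them lowers the entropy cost of the insertion. The argument is in the spirit of Kesten's pattern theorem [14].

Fix $k\ge1$, and suppose that $g(\beta_G+u)\ge u^k$ for arbitrarily small $u$. Constants may now depend on $k$, but not on $u$. Let $Q$ be optimal for $\Gamma'_L$ at $\beta_G+u$, with $L$ large. It satisfies (18). Evaluated at $\beta_G$, it has
$$
\mathbb E\big[\Gamma(Q)-\tfrac12\operatorname{tr}G_L\big]\ge-u\,\mathbb E\mathcal W\ge-Cu\mathcal D. \tag{22}
$$

Set
$$
J=\lceil u^{-k-2}\rceil,\qquad x=\frac{(2d+1)\log J}{p_*}.
$$
Choose $p>p_*$, independent of $u$, such that $(p-p_*)x\le\frac12\log(1/u)$. Lemma 3 and (20) give $\ell\le C\log(1/u)$ for which the probability $q$ of a good slab obeys
$$
e^{-px}\le q\le e^{-p_*x}=J^{-2d-1}.
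$$

**The modified medium.** Take $L$ to be a multiple of $J$. Divide the links into windows $(iJ,(i+1)J]$, with base points $[R_{iJ}]$. Call a link $s<L$ *eligible* if $G_s\le\Lambda$ and $[R_s]$ is within $J^2$ of the base point of its window.

A window in which the distance condition fails contributes at least $cJ^3$ to $\sum_s|R_s-R_{s-1}|^2$. Such windows therefore contain at most $C\mathcal D/J^2$ links on average. By (18), the mean number $N$ of eligible links is at least $c\mathcal D$.

Mark each eligible link independently with probability $u$. Let $\mathcal M$ be the set of marks, and put
$$
M=\mathbb E|\mathcal M|=uN\ge cu\mathcal D\ge cu^{k+1}L.
$$
After each marked link $s$, insert $\ell+2$ new layers. The first and last are independent unconditioned layers. The middle $\ell$ form a slab conditioned to be good at $[R_s]$. Call the resulting medium $V'$ and its law $\mathbb P'$, and take $L'=(\ell+3)L+1$.

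**The gain.** Replace $Q$ by the product of its marginals on the pieces between marks. This preserves $\mathcal W$ and does not decrease the entropy. At a mark $s$, the elastic energy changes by $\operatorname{tr}\operatorname{Cov}(r_{s+1},r_s)$. By (13) and $G_s\le\Lambda$, this is at most $C(1+c_{s+1})$. The mean loss is thus at most $C(M+u\mathcal D)\le CM$.

In each unconditioned layer, use a link of unit covariance to pass from $R_s$ to $[R_s]$, or back, at mean loss at most $C$. One further layer takes $R_L$ to $[R_L]$. Each good slab gains $x$. By (10) and (22),
$$
\mathbb E'\Psi\ge M(x-C)-C. \tag{23}
$$

**The entropy cost.** Write $\mathsf H$ for Shannon entropy. For a given value of $\mathcal M$, the passage from $V$ and the new layers to $V'$ only relabels layers. So, with respect to $\mathbb P$ times counting measure, the pair $(V',\mathcal M)$ has density $\operatorname{Prob}(\mathcal M|V)\,q^{-|\mathcal M|}$ on its support. This density also equals $(d\mathbb P'/d\mathbb P)\operatorname{Prob}(\mathcal M|V')$. Take logarithms and average. Since $\mathsf H(\mathcal M|V)\ge M\log(1/u)$, we obtain
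$$
D(\mathbb P'|\mathbb P)\le M\big(px-\log(1/u)\big)+\mathsf H(\mathcal M|V'). \tag{24}
$$

**Locating the marks.** Let $\Sigma$ record the base points and the number of marks in each window. Since $\mathcal D\le CL$, the mean square increment of the base points, averaged over windows, is at most $CJ^2$. Hence, for small $u$,
$$
\mathsf H(\Sigma)\le C(L/J)\log J\le M.
$$

Assign each inserted layer to the window of its mark. Then $\Sigma$ determines which layers of $V'$ belong to each window. Call such a layer a *candidate* if the slab following it is good at some lattice point within $J^2$ of the base point. The set of candidates is a function of $(V',\Sigma)$. It contains the first layer of every insertion, and the positions of these layers determine $\mathcal M$.

At most $(2\ell+2)|\mathcal M|$ candidates $t$ are such that the layers $t,\dots,t+\ell$ meet an insertion. The others are also candidates in the original medium $V$, with the same base points. Let $\mathcal N_0$ be the number of candidates in $V$.

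For fixed base points, $\mathcal N_0$ is a sum of $L$ indicators, each of probability at most $CJ^{2d}q\le C/J$. Those in one residue class modulo $\ell$ are independent. Hölder's inequality over the classes gives $\log\mathbb Ee^{\mathcal N_0/\ell}\le CL/(J\ell)$. The actual base points cost at most $\mathsf H(\Sigma)$, so (5) gives
$$
\mathbb E\mathcal N_0\le\ell\,\mathsf H(\Sigma)+CL/J\le C\ell M.
$$
The total number $\mathcal N$ of candidates in $V'$ thus has mean at most $C\ell M$. Using $\binom nj\le\ell^{\,j}e^{n/\ell}$, we find
$$
\mathsf H(\mathcal M|V')\le\mathsf H(\Sigma)+\mathbb E\log\binom{\mathcal N}{|\mathcal M|}\le M(\log\ell+C). \tag{25}
$$

Insert (23)–(25) into (21), divide by $M$, and let $L\to\infty$. The result is
$$
\log(1/u)\le(p-p_*)x+\log\ell+C\le\tfrac12\log(1/u)+\log\log(1/u)+C.
$$
This is false for small $u$, which completes the proof of Theorem 2. ∎

In the random energy model and on the tree [15], the free energy leaves its high temperature branch quadratically. Part (iii) excludes this behaviour for the variational problem in every dimension $d\ge3$. The variational transition instead has infinite order, like the true lattice transition [7,8].

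## V. Results at low temperature

We now keep the stiffness fixed, that is, we set $a^2=T\le1$ in (1). The dimension is arbitrary, and constants do not depend on $T$. The energy is
$$
\mathcal H(r)=\tfrac12\mathcal K(r)-\sum_sV_s(r_s),\qquad \mathcal K(r)=\sum_s|r_s-r_{s-1}|^2=r\cdot Ar,
$$
with $\det A=1$. The limits
$$
f(T)=-\lim_{L\to\infty}\frac TL\,\mathbb E\log Z_L,\qquad e_0=\lim_{L\to\infty}\frac1L\,\mathbb E\min\mathcal H
$$
exist by the usual subadditivity.

To state the harmonic approximation in the presence of soft modes, define for $K\ge1$
$$
\mathcal L_K(r)=\min_{0<S\le K}\tfrac12\big[\operatorname{tr}\big(S\,\nabla^2\mathcal H(r)\big)-\log\det S-dL\big]. \tag{26}
$$
This equals $\frac12\log\det\nabla^2\mathcal H(r)$ whenever $\nabla^2\mathcal H(r)\ge1/K$. Put
$$
f_K(T)=\liminf_{L\to\infty}\frac1L\,\mathbb E\min_r\big[\mathcal H(r)+T\mathcal L_K(r)\big].
$$

**Theorem 3.** *For all $d$, $L$ and $T\le1$,*
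$$
0\le\frac TL\,\mathbb E\,(\log Z_L-\Gamma_L)\le C\,T^{9/8}. \tag{27}
$$
*The finite limit $h=\lim_{K\to\infty}f_K'(0^+)$ exists, and the true free energy satisfies*
$$
f(T)=e_0+hT+o(T)\qquad(T\to0). \tag{28}
$$

The limit $L\to\infty$ is taken first, so Laplace's method does not apply directly.

### A. The medium along a path

Let
$$
\Xi_s(y)=\sup_z\,\max_{0\le j\le3}\frac{|\nabla^jV_s(y+z)|}{1+|z|}.
$$
By Fernique's theorem, $\mathbb Ee^{\epsilon\Xi_s(0)^2}<\infty$ for some $\epsilon>0$. The sum of $\exp\big(\epsilon\sum_s\Xi_s(y_s)^2-\mathcal K(y)\big)$ over all lattice paths $y$ therefore has mean at most $C^L$.

Also $\Xi_s(y)\le C\Xi_s([y])$. Taking the logarithm of the sum, we obtain a random variable $\Theta\ge L$, with $\mathbb E\Theta\le CL$, such that for all paths $r$ and all $\eta>0$
$$
\sum_s\Xi_s(r_s)^2\le C\mathcal K(r)+\Theta,\qquad \sum_s\Xi_s(r_s)\le\eta\,\mathcal K(r)+C_\eta\Theta. \tag{29}
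$$
By (5),
$$
\tfrac14\langle\mathcal K\rangle_\mu\le TD(\mu)+dL=\mathcal W(\mu)-T\log Z_L+dL.
$$
Together with (29) and $\mathbb E\log Z_L\ge0$, this gives $\mathbb E\langle\mathcal K\rangle_\mu\le CL$.

### B. The error of the variational bound

We split $\mu$ by observing the chain with Gaussian noise. This device has been used for mean field approximations of spin systems [16]. Here the statistical tilt symmetry [17] shows that the observation carries little information.

Completing the square and using the stationarity of $V$ gives, for every vector $b$,
$$
\mathbb E\log\langle e^{b\cdot r}\rangle_\mu=\tfrac T2\,b\cdot A^{-1}b.
$$
Add the identities for $b$ and $-b$, and let $b\to0$. Fatou's lemma yields $\mathbb E\operatorname{Cov}_\mu(r)\le TA^{-1}$.

Let $1\le K\le1/T$ and $Y=r+\sqrt{KT}\,\xi$, where $r$ has law $\mu$ and $\xi$ is an independent standard Gaussian vector. Gaussians maximize entropy at given covariance, and $\log\det$ is concave. So the mutual information at fixed disorder obeys
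$$
\mathbb E\,I(r;Y)\le\tfrac12\log\det(1+A^{-1}/K)=\tfrac12\log\det(A+1/K)\le\frac{dL}{2\sqrt K}. \tag{30}
$$
For the last step, write $1/K=4\sinh^2(\theta/2)$. The determinant for one coordinate is then $\cosh((L+\frac12)\theta)/\cosh(\theta/2)\le e^{L\theta}$, and $\theta\le K^{-1/2}$.

Let $R$ be the mean of the conditional law $\mu_Y$. Let $Q_Y$ be the Gaussian with the same mean and covariance. Since
$$
r_s-R_s=-\sqrt{KT}\,\big(\xi_s-\mathbb E[\xi_s|V,Y]\big),
$$
we have $\mathbb E\langle|r_s-R_s|^{2j}\rangle_{\mu_Y}\le C_j(KT)^j$. The same bound holds for $Q_Y$, whose moments are controlled by its covariance.

The law $Q_Y$ has at least the entropy of $\mu_Y$, and the same elastic energy. The two laws also give the same mean to the second order Taylor polynomial of $V_s$ at $R_s$. The Taylor remainder is at most
$$
C\,\Xi_s(R_s)\big(|r_s-R_s|^3+|r_s-R_s|^4\big).
$$
By Jensen's inequality, $\mathbb E\mathcal K(R)\le CL$. So (29) and Cauchy–Schwarz bound the mean total remainder by $CL(KT)^{3/2}$. With (6) and (30), we obtain
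$$
\mathbb E\Gamma(Q_Y)\ge\mathbb E\log Z_L-CL\big(K^{-1/2}+K^{3/2}T^{1/2}\big). \tag{31}
$$
Since $\Gamma(Q_Y)\le\Gamma_L$, the choice $K=T^{-1/4}$ proves (27). Equivalently, the optimal Gaussian satisfies $\mathbb ED(Q|\mu)\le CLT^{1/8}$.

### C. The expansion of the true free energy

Fix $K$ and let $T\le1/K$. For a Gaussian $Q$ with mean $R$ and covariance $TS$, where $S\le K$, Taylor's formula gives
$$
-T\Gamma(Q)=\mathcal H(R)+\tfrac T2\big[\operatorname{tr}\big(S\,\nabla^2\mathcal H(R)\big)-\log\det S-dL\big]+O\Big(C_KT^{3/2}\sum_s\Xi_s(R_s)\Big). \tag{32}
$$

From (26), $|\mathcal L_K(r)|\le C_K\big(L+\sum_s\Xi_s(r_s)\big)$. By (29) and comparison with $r=0$, a minimizer of $\mathcal H+T\mathcal L_K$ has $\mathcal K\le C_K\Theta$. This includes the case $T=0$, so $|f_K(T)-e_0|\le C_KT$. Using the minimizing path and matrix in (32) and (4) also gives
$$
f(T)\le f_K(T)+C_KT^{3/2}.
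$$

For the converse, use (31) with $\sqrt K$ in place of $K$. The covariance $TS$ of $Q_Y$ then has $\mathbb E\operatorname{tr}S\le dL\sqrt K$, since $R$ estimates $r$ at least as well as $Y$ does. Let $S'$ be $S$ with its eigenvalues capped at $K$.

The law $Q_Y$ is a mixture of Gaussians of covariance $TS'$, whose means $R'$ satisfy $\mathbb E\mathcal K(R')\le\mathbb E\langle\mathcal K\rangle_\mu\le CL$. Passing to these components lowers the average of $\Gamma$ by
$$
\tfrac12\log\det(SS'^{-1})\le\frac{\operatorname{tr}S}{2K}.
$$
Applying (32) to each component, we conclude that
$$
|f(T)-f_K(T)|\le C\,TK^{-1/4}+C_KT^{3/2}. \tag{33}
$$

The function $f_K$ is concave, being a lower limit of concave functions, and $f_K(0)=e_0$. Since $|f_K(T)-e_0|\le C_KT$, the derivative $f_K'(0^+)$ exists and is finite. By (33),
$$
\limsup_{T\to0}\Big|\frac{f(T)-e_0}T-f_K'(0^+)\Big|\le CK^{-1/4}.
$$
Letting $K\to\infty$ proves both the existence of $h$ and (28). ∎

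## VI. Conclusion

Freeing the shift and the kernel changes the conclusions of the disorder-dependent Gaussian method. The borderline dimension is two. There is a transition in $d=3$ and $d=4$, and in no dimension $d\ge3$ is it of the random energy type. At low temperature the method has a controlled error in every finite dimension, and it determines the true free energy through first order in $T$.

These results have limits. The threshold $\beta_G$ belongs to the variational problem and is not claimed to be the true critical point. In $d=2$ the true lattice model has no transition at finite temperature [6], so the method errs in the marginal dimension. We have not determined the order of the variational transition in $d=2$, nor the wandering exponent of the optimal shift in the pinned phase. The exponent $9/8$ in (27) is not claimed to be optimal.
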